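\documentclass[a4paper,11pt,abstract=true]{scrartcl}
\usepackage{amsmath,amsthm,amssymb,bbm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\id}{\mathbbm{1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\dto}{\rightsquigarrow}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}

\title{The distillable squeezing and the squeezing cost of arbitrary states of light}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how much squeezing can be distilled from arbitrarily many copies of any multi-mode state by passive linear optics and heralding measurements. The answer is given by a linear matrix inequality for a single copy. The same number fixes the best single-photon source and the set of Gaussian states that can be distilled. In particular, there are nonclassical states which yield no squeezing at all. We also solve the converse problem for weakly squeezed sources: the number of photon pairs needed per copy to prepare any state of finite energy equals the convex roof of its centred photon number. Both quantities are evaluated for several classes of states.
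\end{abstract}

\tableofcontents

\section{Introduction}

Beam splitters, phase shifters, lasers and detectors cannot create squeezed light, which makes squeezing a resource for linear optics. Idel, Lercher and Wolf \cite{ILW} quantified the squeezing needed to produce a given covariance matrix by Gaussian operations, in analogy with the entanglement of formation, and asked about its distillation. For Gaussian states and Gaussian measurements, squeezing cannot be concentrated \cite{KHGC,Yadin}. Once the states or the measurements are non-Gaussian it can, and this has been demonstrated experimentally \cite{Heersink,Grebien}.

The general setting therefore consists of arbitrary states, passive linear optics and arbitrary destructive measurements \cite{BL,Yadin}. In this setting one knows particular protocols \cite{Filip,FGS} and general upper bounds. Most importantly, Berry and Lvovsky \cite{BL} proved that loss cannot be undone, and Ferrari, Lami, Theurer and Plenio \cite{FLTP} bounded asymptotic conversion rates. To our knowledge, neither the optimum for distillation nor the cost of preparation has been found for general states. We address both problems.

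For distillation, let $\rho$ be any state of finitely many modes. In section \ref{sec:kappa} we define $\kappa(\rho)$ as the smallest $\kappa\geq0$ such that
\begin{align}
\begin{pmatrix}\rho & a\rho\\ \rho a^\dagger & a\rho a^\dagger+\kappa\rho\end{pmatrix}\geq0 \label{eq:lmi}
\end{align}
for the annihilation operator $a$ of every mode. Our main result, proved in section \ref{sec:distill}, is that the infimum of the quadrature variances obtainable from any number of copies of $\rho$ is
\begin{align}
V(\rho)=\frac{1}{1+\kappa(\rho)} \label{eq:main}
\end{align}
in units of the vacuum noise. No assumption is made on $\rho$, not even that its energy is finite.

The number $\eta=\kappa/(1+\kappa)$ governs more than squeezing. From $\rho$ one can distil \emph{every} state up to a loss of transmissivity $\eta$, and $\eta$ is exactly the highest efficiency of a single-photon source that can be built from $\rho$. It can be exponentially smaller than the bound of \cite{BL}, and it vanishes for some nonclassical states. If $\rho$ has any squeezing to begin with, photon counters suffice to reach the optimum.

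In section \ref{sec:cost} we turn to preparation. The resource is weakly squeezed vacuum, counted by the number of photon pairs it contains. We prove that the asymptotic cost of a deterministic preparation of any state $\sigma$ of finite energy is
\begin{align*}
\cN(\sigma)=\min\left\{\int \bar n(\omega)\,\mu(\mathrm d\omega)\;\middle|\;\sigma=\int\omega\,\mu(\mathrm d\omega)\right\},
\end{align*}
where $\bar n(\omega)$ is the mean photon number of $\omega$ after its displacement has been removed. Thus every pure state costs exactly one pair per photon, however non-Gaussian it is, and mixed states require no regularisation.

Section \ref{sec:calc} contains explicit formulas. Section \ref{sec:discussion} compares the results with earlier work and describes what they leave open.

\section{Preliminaries}\label{sec:prelim}

\subsection{States and polynomials}

Consider $m$ modes with annihilation operators $a_1,\dots,a_m$ and total photon number $N$. By \emph{a mode} we mean any operator $a=\sum_jc_ja_j$ with $c\in\mathbb C^m$, $|c|=1$. The quadratures are $Q_j=a_j+a_j^\dagger$ and $P_j=-i(a_j-a_j^\dagger)$. The vacuum then has covariance matrix $\id$, and the uncertainty relation reads $\gamma\geq iJ$ with the standard symplectic form $J$. A state is \emph{classical} if it is a mixture of coherent states.

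We write $\psi_r$ for the squeezed vacuum with covariance matrix $\operatorname{diag}(e^{-2r},e^{2r})$ and do not distinguish unit vectors from pure states. The channel $\Lambda_p$ applies a loss of transmissivity $p$ to every mode. It commutes with passive unitaries and maps $\gamma$ to $p\gamma+(1-p)\id$. A single photon of efficiency $p$ is the state
\begin{align*}
\pi_p:=\Lambda_p(\proj1)=(1-p)\proj0+p\proj1 .
\end{align*}

We identify a polynomial $f(z_1,\dots,z_m)$ with the vector $f(a_1^\dagger,\dots,a_m^\dagger)|0\rangle$. For a mode $a$, the operator $a^\dagger$ is then multiplication by a linear form, which we call $z$. Every state $\rho$ defines a semidefinite inner product
\begin{align*}
\ip fg_\rho:=\langle f|\rho|g\rangle,\qquad \|f\|_\rho^2:=\ip ff_\rho .
\end{align*}

\subsection{Linear optics with measurements}

A \emph{protocol} is a finite sequence of the following operations \cite{BL,Yadin}:
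\begin{itemize}
\item[(O1)] adding modes in the vacuum;
\item[(O2)] passive unitaries and displacements;
\item[(O3)] measuring some modes with an arbitrary POVM and discarding them;
\item[(O4)] choosing later operations according to earlier outcomes and classical randomness, and forgetting such data.
\end{itemize}

\begin{dfn}
We write $\rho\dto\sigma$, and say that $\sigma$ can be \emph{distilled} from $\rho$, if $\sigma$ is a trace-norm limit of outputs of protocols, each acting on finitely many copies of $\rho$ and conditioned on an event of positive probability. We set
\begin{align*}
V(\rho):=\inf\{\Var_\sigma Q\mid \rho\dto\sigma,\ \sigma\text{ a single-mode state}\}.
\end{align*}
\end{dfn}

By repetition, any fixed accuracy can then be reached with probability arbitrarily close to one.

Call a set of states, on varying numbers of modes, \emph{stable} if it contains the vacuum and is closed under tensor products, (O2), convex combinations, trace-norm limits and the \emph{heraldings}
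\begin{align*}
\omega\mapsto \frac{\tr_2[(\id\otimes E)\omega]}{\tr[(\id\otimes E)\omega]},\qquad 0\leq E\leq\id .
\end{align*}
These operations are continuous wherever they are defined, so $\{\sigma\mid\rho\dto\sigma\}$ is stable. It is the smallest stable set containing $\rho$. This remains true for measurements with continuous outcomes, because by martingale convergence their conditional states are almost surely limits of heralded states. In particular, $\dto$ is transitive and every classical state can be distilled from every state.

\subsection{Two heralding schemes}

All our distillation protocols are assembled from two standard schemes, in which $E$ projects onto a polynomial.

\begin{lem}\label{lem:herald}
Let $\omega$ be an $m$-mode state, $f$ a polynomial and $x=\sum_jc_jz_j$ with $|c|<1$. Then $\sum_k\|x^kf\|_\omega^2/k!$ is finite. If it is nonzero, then $\omega\dto\sigma$ for the single-mode state with
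\begin{align*}
\langle j|\sigma|k\rangle\propto\frac{\ip{x^jf}{x^kf}_\omega}{\sqrt{j!\,k!}} .
\end{align*}
\end{lem}
\begin{proof}
The matrix $B=(\id-\bar cc^T)^{1/2}$ is invertible, and the row $c^T$ on top of $B$ forms an isometry. Hence, after adding one vacuum mode, there is a passive unitary whose output creation operators are $x,(Bz)_1,\dots,(Bz)_m$, up to multiples of the creation operator of the added mode. Project the last $m$ outputs onto the polynomial $\chi$ with $\chi(Bz)=f(z)$. Pulled back to the input and projected onto the vacuum of the added mode, the vector $|k\rangle\otimes\chi$ becomes $x^kf/\sqrt{k!}$.
\end{proof}

\begin{lem}\label{lem:filter}
\begin{enumerate}
\item Let $\varphi$ be a unit vector for which all moments of $N$ are finite, and let $\varphi'$ be a unit vector in the closure of $\{g(a_1,\dots,a_m)\varphi\mid g\text{ a polynomial}\}$. Then $\Lambda_p(\varphi)\dto\Lambda_p(\varphi')$ for $0<p\leq1$.
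\item Let $\sigma$ be a single-mode state and $\sigma_t\propto t^N\sigma t^N$, $0<t<1$. Then $\sigma\dto\sigma_t$, the state $\sigma_t$ has finite energy, and $\Var_{\sigma_t}Q\to\Var_\sigma Q$ as $t\to1$ whenever the latter is finite.
\end{enumerate}
\end{lem}
\begin{proof}
Tap each mode with a beam splitter of amplitude transmissivity $t$. Finding $k$ photons in a tap has the Kraus operator $t^N(\sqrt{1-t^2}\,a)^k/\sqrt{k!}$. Projecting the taps onto a suitable polynomial therefore implements a multiple of $t^Ng(a)$, for any $g$. For the first claim let $t\to1$ and use
\begin{align*}
g(a/\sqrt p)\,\Lambda_p(\omega)\,g(a/\sqrt p)^\dagger=\Lambda_p\big(g(a)\,\omega\,g(a)^\dagger\big).
\end{align*}
For the second take $g=1$. We have $Qt^N=t^{N+1}Q+(t^{-1}-t)t^Na^\dagger$ and $\|t^Na^\dagger\|=O((1-t)^{-1/2})$. Hence $Qt^N\sigma^{1/2}\to Q\sigma^{1/2}$ and $t^N\sigma^{1/2}\to\sigma^{1/2}$ in Hilbert--Schmidt norm.
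\end{proof}

Since $\Var_{\sigma_t}Q$ is trace-norm continuous in $\sigma$, the second claim also shows that $V(\rho)$ is approached by the variances of actual outputs, and not only by those of their limits.

\section{A mathematical measure for distillable squeezing}\label{sec:kappa}

\subsection{Definition and basic properties}

We read (\ref{eq:lmi}) as an inequality of quadratic forms, so that it makes sense for every state.

\begin{dfn}
For a state $\rho$, a mode $a$ and polynomials $u,v$, let
\begin{align}
q_\kappa(u,v):=\|u\|_\rho^2+2\re\ip{a^\dagger u}{v}_\rho+\|a^\dagger v\|_\rho^2+\kappa\|v\|_\rho^2 . \label{eq:q}
\end{align}
For $0\leq\kappa<\infty$, let $\cS_\kappa$ be the set of states with $q_\kappa(u,v)\geq0$ for all $a,u,v$. We define
\begin{align*}
\kappa(\rho):=\min\{\kappa\geq0\mid\rho\in\cS_\kappa\},\qquad \eta(\rho):=\frac{\kappa(\rho)}{1+\kappa(\rho)},
\end{align*}
with $\kappa(\rho)=\infty$ and $\eta(\rho)=1$ if there is no such $\kappa$.
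\end{dfn}

To see what this measures, suppose that $a^\dagger$ induces a bounded operator $T$ on the Hilbert space defined by $\ip\cdot\cdot_\rho$. Then
\begin{align}
q_\kappa(u,v)=\|u+T^*v\|_\rho^2+\ip{v}{(T^*T-TT^*+\kappa)v}_\rho . \label{eq:square}
\end{align}
The condition is thus $T^*T-TT^*\geq-\kappa$, that is, $T$ is hyponormal up to $\kappa$.

\begin{prop}\label{prop:stable}
Each $\cS_\kappa$ is stable. Hence $\rho\dto\sigma$ implies $\kappa(\sigma)\leq\kappa(\rho)$, and $\kappa(\rho\otimes\rho')=\max\{\kappa(\rho),\kappa(\rho')\}$.
\end{prop}
\begin{proof}
For the vacuum, the two middle terms in (\ref{eq:q}) vanish. For fixed $a,u,v$, the form is linear and trace-norm continuous in $\rho$, which takes care of mixtures and limits. Passive unitaries map modes to modes and polynomials to polynomials.

By continuity, $q_\kappa\geq0$ extends to all $u,v$ in the domain of $N^{1/2}$, which is invariant under displacements. Replacing $a^\dagger$ by $a^\dagger+\alpha$ turns $q_\kappa(u,v)$ into $q_\kappa(u+\bar\alpha v,v)$. So displacements preserve $\cS_\kappa$.

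For a heralding with $E=\proj\chi$ and a polynomial $\chi$, apply the inequality to $u\otimes\chi$ and $v\otimes\chi$. A general effect is a strongly convergent sum $\sum_i\proj{\chi_i}$, and polynomials are dense, so the general case follows by mixtures and limits.

It remains to treat tensor products. Positivity of $q_\kappa$ is equivalent to the existence of linear maps $I,L$ from the polynomials into some Hilbert space with
\begin{align}
\begin{split}
\ip{Iu}{Iv}&=\ip uv_\rho,\qquad \ip{Iu}{Lv}=\ip{a^\dagger u}{v}_\rho,\\
\ip{Lu}{Lv}&=\ip{a^\dagger u}{a^\dagger v}_\rho+\kappa\ip uv_\rho .
\end{split}\label{eq:gram}
\end{align}
A mode of $\rho\otimes\rho'$ has the form $sa+s'b$, with modes $a$ of $\rho$ and $b$ of $\rho'$ and real $s,s'$ such that $s^2+s'^2=1$. Let $I',L'$ be the maps for $\rho'$ and $b$. On product polynomials, and hence on all polynomials,
\begin{align*}
\ip{(L\otimes I')u}{(I\otimes L')v}=\ip{b^\dagger u}{a^\dagger v}_{\rho\otimes\rho'} .
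\end{align*}
It follows that $I\otimes I'$ and $sL\otimes I'+s'I\otimes L'$ satisfy (\ref{eq:gram}) for $\rho\otimes\rho'$ and $sa+s'b$, with the constant $s^2\kappa+s'^2\kappa=\kappa$.
\end{proof}

\subsection{A bound on covariance matrices}

\begin{prop}\label{prop:cov}
Let $\sigma\in\cS_\kappa$ have finite energy and let $\eta=\kappa/(1+\kappa)$. Then its covariance matrix satisfies
\begin{align}
\gamma\geq(1-\eta)\id+i\eta J . \label{eq:cov}
\end{align}
Every single-mode $\sigma\in\cS_\kappa$, of finite energy or not, satisfies $\Var_\sigma Q\geq1-\eta$.
\end{prop}
\begin{proof}
We may assume that $\sigma$ is centred. Let $a,b$ be any two modes, $\lambda\in\mathbb C$, $L=a+\lambda b^\dagger$ and $A=(1+\kappa)L-a$. Sum $q_\kappa(Ae,e)\geq0$ over the Fock basis. The sums converge absolutely since the energy is finite, and we obtain
\begin{align*}
0\leq\langle AA^\dagger\rangle+2\re\langle A^\dagger a\rangle+\langle a^\dagger a\rangle+\kappa=(1+\kappa)^2\langle L^\dagger L\rangle+[A,A^\dagger]+\kappa .
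\end{align*}
Now $[A,A^\dagger]=\kappa^2-(1+\kappa)^2|\lambda|^2$, so the normally ordered moment obeys
\begin{align*}
\langle{:}L^\dagger L{:}\rangle=\langle L^\dagger L\rangle-|\lambda|^2\geq-\eta .
\end{align*}
The left-hand side is linear in $\gamma-\id$. With $-1$ in place of $-\eta$, these inequalities read $\langle LL^\dagger\rangle\geq0$ and express $(\gamma-\id)+(\id-iJ)\geq0$. With $-\eta$ they therefore express $(\gamma-\id)+\eta(\id-iJ)\geq0$, which is (\ref{eq:cov}). The last claim follows from a diagonal entry of (\ref{eq:cov}) and Lemma \ref{lem:filter}.
\end{proof}

\section{The operational meaning of the measure}\label{sec:distill}

\subsection{The distillation theorem}

\begin{thm}\label{thm:distill}
Let $\rho$ be any state of finitely many modes and $\eta=\eta(\rho)$. Then:
\begin{enumerate}
\item $\rho\dto\Lambda_\eta(\omega)$ for every state $\omega$ of finitely many modes.
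\item $V(\rho)=1-\eta=1/(1+\kappa(\rho))$.
\item $\rho\dto\pi_p$ if and only if $p\leq\eta$.
\item A Gaussian state with covariance matrix $\gamma$ can be distilled from $\rho$ if and only if $\gamma\geq(1-\eta)\id+i\eta J$.
\end{enumerate}
\end{thm}

The impossibility statements follow from section \ref{sec:kappa}, so the work lies in the protocols. We proceed in three steps. First, single photons of efficiency $p$ generate all states up to the loss $\Lambda_p$. Second, $\kappa(\rho)>0$ gives single photons of some small efficiency. Third, as long as $p<\eta(\rho)$, one further copy of $\rho$ can be used to increase $p$.

\subsection{Proof of the main theorem}

\begin{lem}\label{lem:universal}
Let $0<p\leq1$ and $r>0$. Then $\Lambda_p(\psi_r)\dto\pi_p$, and $\pi_p\dto\Lambda_p(\omega)$ for every state $\omega$.
\end{lem}
\begin{proof}
Up to the squeezing unitary, $a^k\psi_r$ is $(a\cosh r-a^\dagger\sinh r)^k|0\rangle$, a polynomial of degree exactly $k$. These vectors span a dense subspace, so Lemma \ref{lem:filter} gives the first claim.

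For the second, it suffices to treat a normalised polynomial $\omega=h(z_1,\dots,z_m)$. Take $m$ blocks of $n$ photons, with variables $y_{j,i}$. By Lemma \ref{lem:filter} we can distil $\Lambda_p(\varphi)$ for every normalised polynomial $\varphi$ of degree at most one in each variable. Put $\bar y_j=n^{-1/2}\sum_iy_{j,i}$ and let $\varphi_n$ be the orthogonal projection of $h(\bar y_1,\dots,\bar y_m)$ onto such polynomials. The projection retains the fraction $n!/((n-k)!\,n^k)$ of the squared norm of $\bar y_j^k$. Hence $\|\varphi_n-h(\bar y)\|\to0$. Keeping only the modes $\bar y_j$ yields $\Lambda_p(\omega)$ in the limit.
\end{proof}

\begin{lem}\label{lem:gauss}
If a single-mode state $\sigma$ has $\Var_\sigma Q<1$, then $\sigma\dto\pi_p$ for some $p>0$.
\end{lem}
\begin{proof}
By Lemma \ref{lem:filter} we may assume that $\sigma$ is centred and has finite energy. The quantum central limit theorem \cite{CH,BDLR} states that the reduced state of $\sigma^{\otimes n}$ on the mode $n^{-1/2}\sum_ia_i$ then converges in trace norm to the Gaussian state with the same covariance matrix. Let $V_-<1$ and $V_+\geq1/V_-$ be the eigenvalues of this matrix. Up to a phase shift, the Gaussian state is $\Lambda_p(\psi_r)$ with
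\begin{align}
p=\frac{(1-V_-)(V_+-1)}{V_++V_--2}\in(0,1],\qquad e^{2r}=\frac{V_+-1}{1-V_-}>1 . \label{eq:onemode}
\end{align}
Now apply Lemma \ref{lem:universal}.
\end{proof}

The next lemma produces some squeezing. As in measurement-induced spin squeezing, we suppress the fluctuations of a collective variable while hardly changing the individual copies.

\begin{lem}\label{lem:seed}
If $\kappa(\rho)>0$, then $V(\rho)<1$.
\end{lem}
\begin{proof}
Choose a mode, with linear form $z$, and polynomials $u,v$ such that $q_0(u,v)<0$. This inequality survives a small admixture of a thermal state, so we may assume that $\ip\cdot\cdot_\rho$ is definite and that $\|v\|_\rho=1$. All inner products below refer to $\rho$ or $\rho^{\otimes n}$.

Let $H=\operatorname{span}\{u,v,zv\}$, let $T$ be the compression to $H$ of multiplication by $z$, and let $X=T+T^*$. Define a Hermitian operator $D$ on $H$ by
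\begin{align*}
\ip{w}{(X^2+D)w}=2\|zw\|^2+2\re\ip{w}{z^2w},\qquad w\in H .
\end{align*}
Since $zv\in H$, we have $Tv=zv$ and $\ip v{T^2v}=\ip v{z^2v}$. Completing the square as in (\ref{eq:square}) gives
\begin{align*}
d:=\ip v{Dv}=\|Tv\|^2-\|T^*v\|^2\leq q_0(u,v)<0 .
\end{align*}

On $n$ copies put $Z=n^{-1/2}\sum_iz^{(i)}$, $X_n=n^{-1/2}\sum_iX^{(i)}$ and $D_n=n^{-1}\sum_iD^{(i)}$. For a unit vector $f\in H^{\otimes n}$, apply Lemma \ref{lem:herald} with $x=tZ$. As $t\to0$ with $f$ fixed, the output satisfies
\begin{align}
\Var Q-1&=t^2\Big(2\|Zf\|^2+2\re\ip f{Z^2f}-(2\re\ip f{Zf})^2\Big)+O(t^4)\nonumber\\
&=t^2\Big(\Var_fX_n+\ip f{D_nf}\Big)+O(t^4). \label{eq:seed}
\end{align}
In the second line we used that terms involving two different copies depend only on the compression $T$. It remains to make the bracket negative.

Let $\hat X=X-\ip v{Xv}$, define $\hat X_n$ accordingly, and fix $\lambda>1/(4|d|)$. Consider
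\begin{align*}
f_n:=e^{-\lambda\hat X_n^2}v^{\otimes n}=\E_s\big(e^{is\hat X/\sqrt n}v\big)^{\otimes n},
\end{align*}
where $s$ is a centred Gaussian variable of variance $2\lambda$. By the classical central limit theorem, the law of $\hat X_n$ in $v^{\otimes n}$ converges to that of a centred Gaussian variable $\xi$. Hence
\begin{align*}
\|f_n\|^2\to\E e^{-2\lambda\xi^2}>0,\qquad
\frac{\ip{f_n}{\hat X_n^2f_n}}{\|f_n\|^2}\to\frac{\E\xi^2}{1+4\lambda\E\xi^2}\leq\frac1{4\lambda}.
\end{align*}
For unit vectors $w\in H$ we have $\|(D_n-d)w^{\otimes n}\|\leq|\ip w{Dw}-d|+\|D\|/\sqrt n$. By dominated convergence, $(D_n-d)f_n\to0$. So for $f=f_n/\|f_n\|$ the limit superior of the bracket in (\ref{eq:seed}) is at most $1/(4\lambda)+d<0$. Fix a large $n$ and then a small $t$.
\end{proof}

This protocol attenuates strongly and is far from optimal. The following lemma closes the gap. It mixes a weak contribution from one copy of $\rho$ with a lossy Fock state, and chooses the measurement so that all output amplitudes for two or more photons cancel.

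\begin{lem}\label{lem:improve}
If $0<p<\eta(\rho)$, then $\rho\otimes\pi_p\dto\pi_{p'}$ for some $p'>p$.
\end{lem}
\begin{proof}
Let $\kappa=p/(1-p)<\kappa(\rho)$. Choose a mode, with linear form $z$, and polynomials with $q_\kappa(u,v)<0$. By the Cauchy--Schwarz inequality $\|v\|_\rho>0$, and we normalise $\|v\|_\rho=1$. Since $\|\cdot\|_\rho$ is dominated by the Fock norm, there is a constant $C$ with
\begin{align}
\|z^nu\|_\rho^2,\ \|z^nv\|_\rho^2\leq C\,2^nn!\qquad\text{for all }n. \label{eq:growth}
\end{align}

\emph{The protocol.} By Lemma \ref{lem:universal} we may use an ancilla $\tau_M=\Lambda_p(\proj M)$ with any $M$. Call its variable $y$. The monomials $y^l$ are orthogonal for $\tau_M$, with $\|y^l\|^2_{\tau_M}\propto\kappa^l/(M-l)!$ for $l\leq M$ and norm zero for $l>M$. For small $t>0$ put
\begin{align*}
s^2=1-t^2-t^4,\qquad b=s^2\kappa,\qquad Y=sy,\qquad w=-tz,\qquad x=Y-w .
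\end{align*}
Let $\|\cdot\|$ be the seminorm of $\rho\otimes\tau_M$, rescaled so that
\begin{align}
\Big\|\sum_{j=0}^MY^{M-j}h_j\Big\|^2=\sum_{j=0}^M\frac{\|h_j\|_\rho^2}{b^jj!} \label{eq:norm}
\end{align}
for polynomials $h_j$ in the variables of $\rho$. Multiples of $Y^{M+1}$ are null. Define
\begin{align*}
c_j:=jw^{j-1}v-\frac tb\,w^ju,\qquad f:=\sum_{j=0}^MY^{M-j}c_j,\qquad f':=\sum_{j=0}^MY^{M-j}w^jv .
\end{align*}
We apply Lemma \ref{lem:herald} to $f$ and $x$ and then randomise the phase. The output is diagonal, with $k$-photon probability proportional to $\|x^kf\|^2/k!$. Since $c_{j+1}-wc_j=w^jv$, the sums telescope, and modulo $Y^{M+1}$
\begin{align}
xf=f'-c_{M+1},\qquad xf'=-w^{M+1}v . \label{eq:telescope}
\end{align}

\emph{Multi-photon terms.} For a polynomial $h$ in the variables of $\rho$ let $\Theta(h):=\sum_k\|x^kh\|^2/k!$. This is the square of a seminorm. Expand $x^k$, apply (\ref{eq:norm}), and use $\binom{l+i}{l}^2/(l+i)!\leq2^{l+i}/(l!\,i!)$ to get
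\begin{align*}
\Theta(h)\leq\sum_{l=0}^M\frac{2^lb^{l-M}}{l!\,(M-l)!}\sum_{i\geq0}\frac{(2t^2)^i}{i!}\|z^ih\|_\rho^2
=\frac{(2+1/b)^M}{M!}\sum_{i\geq0}\frac{(2t^2)^i}{i!}\|z^ih\|_\rho^2 .
\end{align*}
For $t\leq1/4$, the bounds (\ref{eq:growth}) and $(i+n)!\leq2^{i+n}i!\,n!$ now give
\begin{align*}
\Theta(w^nu),\ \Theta(w^nv)\leq2C\,(2+1/b)^M(4t^2)^n\,\frac{n!}{M!} .
\end{align*}
If $t$ is so small that $4t^2(2+1/b)<1$, this decays exponentially in $M$ for $n=M$ and $n=M+1$. Thus $\Theta(c_{M+1})$ and $\Theta(w^{M+1}v)$ tend to zero as $M\to\infty$. By (\ref{eq:telescope}),
\begin{align*}
\|xf-f'\|\to0,\qquad \sum_{k\geq2}\frac{\|x^kf\|^2}{k!}\leq2\Theta(w^{M+1}v)+2\Theta(c_{M+1})\to0 .
\end{align*}

\emph{The new efficiency.} For fixed small $t$, the outputs therefore converge to $\pi_{p'}$, where
\begin{align*}
\frac{p'}{1-p'}=\frac{A_1}{A_0},\qquad A_0=\sum_{j\geq0}\frac{\|c_j\|_\rho^2}{b^jj!},\qquad A_1=\sum_{j\geq0}\frac{\|w^jv\|_\rho^2}{b^jj!} .
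\end{align*}
By (\ref{eq:growth}), both series converge geometrically with ratio $O(t^2)$. Inserting $c_0=-(t/b)u$, $c_1=v+(t^2/b)zu$ and $c_2=-2tzv+O(t^3)$ yields
\begin{align*}
bA_0&=1+\frac{t^2}{b}\Big(\|u\|_\rho^2+2\re\ip{zu}v_\rho+2\|zv\|_\rho^2\Big)+O(t^4),\\
A_1&=1+\frac{t^2}b\|zv\|_\rho^2+O(t^4).
\end{align*}
Since $b=\kappa(1-t^2)+O(t^4)$, we arrive at
\begin{align*}
\frac{p'}{1-p'}=b-t^2q_0(u,v)+O(t^4)=\kappa-t^2q_\kappa(u,v)+O(t^4).
\end{align*}
For small $t$ this exceeds $\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:distill}]
The set of $p\in[0,1]$ with $\rho\dto\pi_p$ is closed and contains $0$. Let $p^*$ be its maximum and suppose that $p^*<\eta$. Then $\eta>0$, so $p^*>0$ by Lemmata \ref{lem:seed} and \ref{lem:gauss}. Lemma \ref{lem:improve} now contradicts maximality. Hence $p^*\geq\eta$. Since loss is free, $\rho\dto\pi_\eta$, and the first claim follows from Lemma \ref{lem:universal} (it is trivial for $\eta=0$).

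Taking $\omega=\psi_r$ and $r\to\infty$ gives $V(\rho)\leq1-\eta$. Propositions \ref{prop:stable} and \ref{prop:cov} give the reverse inequality. If $\rho\dto\pi_p$, the same choice of $\omega$ in Lemma \ref{lem:universal} shows $V(\rho)\leq1-p$, so $p\leq\eta$. This proves the second and third claims.

In the fourth claim, necessity is Proposition \ref{prop:cov}. Conversely, if $\eta>0$, condition (\ref{eq:cov}) says that $\id+(\gamma-\id)/\eta$ is a covariance matrix, so the target has the form $\Lambda_\eta(\omega)$. If $\eta=0$, it says that the target is classical.
\end{proof}

\subsection{Photon counting}

General measurements are needed at most to obtain the initial squeezing in Lemma \ref{lem:seed}. The proof uses Waring decompositions, which were applied to state preparation in \cite{Aralov}.

\begin{prop}\label{prop:counting}
Suppose that a state with $\Var Q<1$, or $\pi_p$ for some $p>0$, can be distilled from $\rho$ with photon counting as the only measurement. This holds in particular if $\rho$ is squeezed. Then every $\sigma$ with $\rho\dto\sigma$ can be distilled in this way.
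\end{prop}
\begin{proof}
Photon counting can project onto any product of linear forms. Indeed, small multiples of the forms can be completed to the rows of an isometry, and we then ask for one photon in each corresponding output and none elsewhere. An ancilla $z_0$ in the coherent state of amplitude one has the effect of setting $z_0=1$. So we can project onto products of affine forms, and in particular onto all polynomials in one variable. No other heraldings occur in Lemma \ref{lem:gauss}, so in either case some $\pi_p$ with $p>0$ is available.

Let $\chi$ be a polynomial of degree $d\geq1$. Homogenise it with $z_0$ and write the result as a sum $\sum_{j=1}^k\ell_j^d$ of powers of linear forms. Add $M=d(k-1)$ ancillas in the state $\pi_p$, with variables $y_i$, and put $y=(y_1+\dots+y_M)/\varepsilon$. Project onto
\begin{align*}
F=\prod_{j=1}^k(y^d+\ell_j^d),
\end{align*}
which is a product of linear forms. The effect on the original modes is proportional to
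\begin{align*}
\sum_{S\subseteq\{1,\dots,M\}}p^{|S|}(1-p)^{M-|S|}\proj{F_S},
\end{align*}
where $F_S$ is the coefficient of $\prod_{i\in S}y_i$ in $F$ at $z_0=1$. We have $F_S=O(\varepsilon^{-|S|})$, and $F_S=M!\,\varepsilon^{-M}\chi$ for the full set. After rescaling, the effect thus converges in norm to $\proj\chi$ as $\varepsilon\to0$. General heraldings are limits of mixtures of these. Hence the states distillable by photon counting form a stable set.
\end{proof}

\section{The cost of preparing a state}\label{sec:cost}

\subsection{The squeezing of formation}

We now count the resources and no longer allow post-selection.

\begin{dfn}
Let $R_r(\sigma)$ be the supremum of all $R$ for which there are protocols mapping $\psi_r^{\otimes n}$ to states $\omega_n$, averaged over all outcomes, with $\|\omega_n-\sigma^{\otimes\lfloor Rn\rfloor}\|_1\to0$. As $\psi_r$ contains $\frac12\sinh^2r$ photon pairs on average, we define the \emph{pair cost} by
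\begin{align*}
C(\sigma):=\lim_{r\to0}\frac{\sinh^2r}{2R_r(\sigma)} .
\end{align*}
\end{dfn}

For an $m$-mode state $\omega$ let $\bar n(\omega):=(\tr\gamma_\omega-2m)/4\in[0,\infty]$. Let $\cN(\sigma)$ be the infimum of $\int\bar n\,\mathrm d\mu$ over all Borel probability measures $\mu$ on states with barycentre $\sigma$. Up to normalisation, this convex roof was introduced as a measure of nonclassicality in \cite{Yadin,Kwon}.

\begin{thm}\label{thm:cost}
Every $m$-mode state $\sigma$ of finite energy satisfies $C(\sigma)=\cN(\sigma)$. More precisely, if $0<r\leq1/2$ and $2mr<\cN(\sigma)$, then
\begin{align}
\min\left\{\frac{\sinh^2r}{2\cN(\sigma)},\frac1{2m}\right\}\leq R_r(\sigma)\leq\frac{r^2}{2(1-r)^5\,(\cN(\sigma)-2mr)} . \label{eq:rates}
\end{align}
\end{thm}

Monotonicity of $\cN$ itself leads to an upper bound twice as large. The theorem says that for weak squeezing half of all photons have to be sacrificed, whatever the measurements and the feed-forward, and that the other half can be arranged into any state.

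\subsection{Proof of the cost formula}

\begin{lem}\label{lem:roof}
The function $\cN$ is lower semicontinuous, its infimum is attained, and it vanishes exactly on classical states. If $\omega$ has marginals $\omega_1,\dots,\omega_k$ on disjoint groups of modes, then $\cN(\omega)\geq\sum_j\cN(\omega_j)$.
\end{lem}
\begin{proof}
The function $\bar n$ is lower semicontinuous, as variances are under weak convergence. A set of probability measures on states is weakly relatively compact if its set of barycentres is relatively compact \cite{HS}. So if $\sigma_i\to\sigma$, nearly optimal measures for the $\sigma_i$ have, along any subsequence, a limit point with barycentre $\sigma$. This gives lower semicontinuity and attainment. Moreover, $\bar n$ vanishes exactly on coherent states. For the last claim, note that $\bar n$ is a sum of nonnegative terms, one for each mode, and take marginals of a decomposition.
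\end{proof}

For the upper bound we construct a monotone which is close to $4\bar n$ on fixed states but only about half as large on $\psi_r$. With $\|\cdot\|_2$ the Hilbert--Schmidt norm, let
\begin{align}
W(\gamma):=\min_{K}\left\{\tr\big[(\id-K)^{-1}(\gamma-\id)\big]+\frac{\|K\|_2^2}{(1-r)^4}\right\}, \label{eq:W}
\end{align}
where $K$ runs over the real symmetric matrices of operator norm at most $r$.

\begin{lem}\label{lem:monotone}
Let $0<r\leq1/2$. Along any protocol whose input has finite energy, the average of $W$ over the conditional states does not increase.
\end{lem}
\begin{proof}
We first show that $W(\gamma_{11})\leq W(\gamma)$ when the modes are divided into two groups. Let $K$ be optimal for $\gamma$ and put $\Sigma=\id-K$. The Schur complement $S=\Sigma_{22}-\Sigma_{21}\Sigma_{11}^{-1}\Sigma_{12}$ has its spectrum in $[1-r,1+r]$, and block inversion gives
\begin{align*}
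\Sigma^{-1}=(\Sigma_{11}^{-1}\oplus0)+Z^TZ,\qquad Z=S^{-1/2}\begin{pmatrix}-\Sigma_{21}\Sigma_{11}^{-1}&\id\end{pmatrix}.
\end{align*}
Let $J_2$ be the symplectic form of the second group and $Z_0=\begin{pmatrix}0&\id\end{pmatrix}$, so that $Z_0J=J_2Z_0$. From $\tr[(\id+iJ_2)Z(\gamma-iJ)Z^T]\geq0$ we obtain
\begin{align*}
\tr Z(\gamma-\id)Z^T\geq\tr(J_2^TZJZ^T)-\|Z\|_2^2=-\tfrac12\|ZJ-J_2Z\|_2^2\geq-2\|Z-Z_0\|_2^2 .
\end{align*}
The two blocks of $Z-Z_0$ satisfy
\begin{align*}
\|S^{-1/2}\Sigma_{21}\Sigma_{11}^{-1}\|_2^2&\leq\frac{\|K_{21}\|_2^2}{(1-r)^3},\\
\|S^{-1/2}-\id\|_2^2\leq\frac{\|S-\id\|_2^2}{4(1-r)^3}&\leq\frac{1}{2(1-r)^3}\Big(\|K_{22}\|_2^2+\frac{r^2}{(1-r)^2}\|K_{21}\|_2^2\Big).
\end{align*}
Since $2+r^2/(1-r)^2\leq2/(1-r)$, it follows that
\begin{align*}
2\|Z-Z_0\|_2^2\leq\frac{2\|K_{21}\|_2^2+\|K_{22}\|_2^2}{(1-r)^4}=\frac{\|K\|_2^2-\|K_{11}\|_2^2}{(1-r)^4}.
\end{align*}
Using $K_{11}$ as a candidate in (\ref{eq:W}) proves $W(\gamma_{11})\leq W(\gamma)$. With an empty first group, the same argument shows $W\geq0$.

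Now $W$ is concave and increasing, being a minimum of increasing affine functions. After a measurement of the second group, the conditional covariance matrices $\gamma_x$ obey $\E\gamma_x\leq\gamma_{11}$ by the law of total variance. Hence
\begin{align*}
\E W(\gamma_x)\leq W(\E\gamma_x)\leq W(\gamma_{11})\leq W(\gamma).
\end{align*}
Finally, $W$ is invariant under (O2). It is subadditive on direct sums and $W(\id)=0$, so (O1) does not increase it. These statements hold for each value of the classical record, which covers (O4).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cost}]
If $\cN(\sigma)=0$, then $\sigma$ is classical and $R_r(\sigma)=\infty$. Otherwise the first claim follows from (\ref{eq:rates}). Write $k=\lfloor Rn\rfloor$.

\emph{Upper bound.} For $\psi_r$ choose $K=\operatorname{diag}(r,-r)$. The trace in (\ref{eq:W}) equals $4\sinh r\,(\sinh r-r\cosh r)/(1-r^2)\leq0$. Hence the input has $W\leq2nr^2/(1-r)^4$. Any state $\omega$ of $km$ modes has
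\begin{align*}
W(\gamma_\omega)\geq\frac{\tr\gamma_\omega}{1+r}-\frac{2km}{1-r}\geq\frac{4(\bar n(\omega)-2kmr)}{1+r}.
\end{align*}
The conditional output states decompose $\omega_n$, so Lemma \ref{lem:monotone} gives
\begin{align*}
\cN(\omega_n)-2kmr\leq\frac{nr^2(1+r)}{2(1-r)^4}\leq\frac{nr^2}{2(1-r)^5}.
\end{align*}
The $k$ marginals of $\omega_n$ converge uniformly to $\sigma$. By Lemma \ref{lem:roof}, $\cN(\omega_n)\geq k(\cN(\sigma)-o(1))$, and the bound follows.

\emph{Lower bound.} We use remote state preparation with a covariant measurement (cf.\ \cite{RSP}). Let $R>0$ be smaller than the minimum in (\ref{eq:rates}) and let $\mu$ be optimal for $\cN(\sigma)$. Draw $k$ states independently from $\mu$ and remove their displacements, which we restore at the end. Then draw an eigenvector $\varphi$ of their tensor product, with its eigenvalue as probability. It suffices to prepare $\varphi$ with average fidelity tending to one. Let $\varphi_j$ be its $j$-photon component.

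Passive optics turns the input into $M=\lfloor n/2\rfloor$ two-mode squeezed states, and $M>km$ for large $n$. Their component with $L$ idler photons is maximally entangled between the $L$-photon spaces $\mathcal H_L$ of signal and idler. Define unit vectors in $\mathcal H_L$ by
\begin{align*}
\chi_L\propto\sum_{j\leq L}\varphi_j\otimes|L-j\rangle\otimes|0\rangle^{\otimes(M-km-1)},
\end{align*}
chosen arbitrarily if the sum vanishes. The passive unitaries $U$ act irreducibly on each $\mathcal H_L$. By Schur's lemma,
\begin{align*}
\dim\mathcal H_L\;\proj{\overline{U\chi_L}}\,\mathrm dU
\end{align*}
is a POVM on the idlers with outcomes $(L,U)$. Here $\mathrm dU$ is the Haar measure and the bar denotes complex conjugation in the Fock basis.

The outcome $(L,U)$ leaves the signal in $U\chi_L$, and we undo $U$. Next we measure mode $km+1$ in the Fourier basis of $|0\rangle,\dots,|L\rangle$. This leaves a multiple of $\sum_{j\leq L}e^{ij\theta}\varphi_j$ with known $\theta$, which a phase shift removes. The fidelity with $\varphi$ is $\sum_{j\leq L}\|\varphi_j\|^2$.

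The average fidelity is therefore the probability that $N'\leq L$, where $N'$ is a sum of $k$ independent, identically distributed photon numbers of mean $\cN(\sigma)$. By the law of large numbers, $N'/n\to R\,\cN(\sigma)$ and $L/n\to\frac12\sinh^2r>R\,\cN(\sigma)$ in probability. So the average fidelity tends to one.
\end{proof}

\section{Calculating the measures}\label{sec:calc}

\subsection{Phase-invariant states}

\begin{prop}\label{prop:diagonal}
For a single-mode state $\rho=\sum_kp_k\proj k$,
\begin{align*}
\kappa(\rho)=\sup_{k\geq1,\ p_k>0}\left(\frac{kp_k}{p_{k-1}}-\frac{(k+1)p_{k+1}}{p_k}\right)_+ ,
\end{align*}
where a term is infinite if $p_{k-1}=0$ and the empty supremum is zero.
\end{prop}
\begin{proof}
With $m_k=k!\,p_k=\|z^k\|_\rho^2$, the form $q_\kappa$ is the direct sum of the nonnegative number $m_1+\kappa m_0$ and the blocks
\begin{align*}
\begin{pmatrix}m_{k-1}&m_k\\ m_k&m_{k+1}+\kappa m_k\end{pmatrix},\qquad k\geq1,
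\end{align*}
which belong to $u\propto z^{k-1}$ and $v\propto z^k$. Take determinants.
\end{proof}

So squeezing can be distilled from such a state exactly if one of Klyshko's inequalities $kp_k^2\leq(k+1)p_{k-1}p_{k+1}$ \cite{Klyshko} fails. For a photon source emitting zero, one or two photons, the best efficiency after removing the two-photon part is $\kappa/(1+\kappa)$ with $\kappa=\max\{p_1/p_0-2p_2/p_1,\,2p_2/p_1\}$.

\begin{cor}[Bound nonclassicality]
There is a state with positive pair cost from which neither a squeezed state nor any $\pi_p$ with $p>0$ can be distilled.
\end{cor}
\begin{proof}
Take $(m_0,m_1,\dots)\propto(1,1,1,2,4,8,\dots)$. The ratios $m_k/m_{k-1}$ do not decrease, so $\kappa=0$. For a classical state, the $m_k$ are the moments of a positive measure on $[0,\infty)$. Then $m_0m_2=m_1^2$ would force a point mass, and hence $m_3=m_2$. So the state is nonclassical and $\cN>0$.
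\end{proof}

\subsection{Pure states, Gaussian states and cat states}

\begin{prop}
Every pure state that is not coherent has $\eta=1$. Every pure state $\varphi$ of finite energy has $C(\varphi)=\bar n(\varphi)$.
\end{prop}
\begin{proof}
Let $\kappa(\varphi)<\infty$. If $\langle\varphi|u\rangle=0$, then $q_\kappa(\lambda u,v)\geq0$ for all $\lambda\in\mathbb C$ and all $v$ forces $\langle\varphi|a^\dagger u\rangle=0$. The second functional of $u$ is therefore a multiple of the first. So $\varphi$ is an eigenvector of every $a$, that is, a coherent state. The second claim holds because pure states have only trivial decompositions.
\end{proof}

\begin{prop}\label{prop:gaussian}
For a Gaussian state $\rho$ of $m$ modes with covariance matrix $\gamma$, both measures are given by semidefinite programs:
\begin{align*}
\eta(\rho)&=\min\{p\geq0\mid\gamma\geq(1-p)\id+ipJ\},\\
C(\rho)&=\min\{(\tr\gamma_0-2m)/4\mid\gamma\geq\gamma_0\geq iJ,\ \gamma_0\text{ real}\}.
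\end{align*}
\end{prop}
\begin{proof}
By Proposition \ref{prop:cov}, $p=\eta(\rho)$ is feasible. By Proposition \ref{prop:diagonal}, $\eta(\pi_p)=p$. So for feasible $p\leq1$, Theorem \ref{thm:distill} gives $\pi_p\dto\rho$, and thus $\eta(\rho)\leq p$.

The average covariance matrix of any decomposition of $\rho$ is a feasible $\gamma_0$. Conversely, for feasible $\gamma_0$, the state $\rho$ is a mixture of displaced Gaussian states with covariance matrix $\gamma_0$.
\end{proof}

For a single squeezed mode, $\eta(\rho)$ is the number $p$ in (\ref{eq:onemode}).

\begin{prop}\label{prop:cat}
Let $\varphi\propto|\alpha\rangle+|{-\alpha}\rangle$ with $\alpha>0$, and let $0<p<1$. Then
\begin{align*}
\kappa(\Lambda_p(\varphi))=\frac{2p\alpha^2}{\sinh(2(1-p)\alpha^2)} .
\end{align*}
\end{prop}
\begin{proof}
Put $\beta=\sqrt p\,\alpha$ and $c=e^{-2(1-p)\alpha^2}$. Then
\begin{align}
\rho=\Lambda_p(\varphi)\propto\proj\beta+\proj{{-\beta}}+c\,\big(|\beta\rangle\langle{-\beta}|+|{-\beta}\rangle\langle\beta|\big). \label{eq:cat}
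\end{align}
In terms of the even and odd parts of $f$, we have $\|f\|_\rho^2\propto(1+c)|f_{\mathrm e}(\beta)|^2+(1-c)|f_{\mathrm o}(\beta)|^2$. So $T$ in (\ref{eq:square}) is an off-diagonal $2\times2$ matrix with entries $\beta((1+c)/(1-c))^{\pm1/2}$. The eigenvalues of $T^*T-TT^*$ are $\pm4\beta^2c/(1-c^2)$.
\end{proof}

\section{Discussion and open questions}\label{sec:discussion}

\subsection{Comparison to existing results on distillation}

The closest earlier result is that of Berry and Lvovsky \cite{BL}. They define the generalised efficiency $E(\rho)$ as the least $p$ such that $\rho=\Lambda_p(\omega)$ for some state $\omega$, and they prove that linear optics cannot increase it. This gives $V(\rho)\geq1-E(\rho)$, so that $\eta(\rho)\leq E(\rho)$. The two quantities agree on the states $\pi_p$ and on Gaussian states.

In general they differ widely. For the state (\ref{eq:cat}) we have $E=p$, because a preimage under a stronger loss would have the same form with $c>1$. In contrast, $\eta$ decays exponentially in $\alpha^2$. For $\alpha=3$ and $p=1/2$, the loss bound permits $3$\,dB of squeezing, while the true optimum is below $0.01$\,dB.

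For single-mode Gaussian inputs, Fiur\'a\v sek, Grebien and Schnabel \cite{FGS} analysed displaced photon subtraction followed by Gaussification. They showed that it gives unlimited squeezing for pure states and that it cannot go below $1-p$, with $p$ as in (\ref{eq:onemode}). The commutation of photon subtraction with loss, used in Lemma \ref{lem:filter}, appears in their work. The relation between photon statistics and partial transposition at a beam splitter was studied in \cite{IMS}. It has a counterpart here: for $\kappa=0$, the matrix (\ref{eq:lmi}) is, up to scaling, the partial transpose of the state obtained by tapping $\rho$ very weakly and keeping at most one photon in the tap.

\subsection{Comparison to existing preparation measures}

The measure of \cite{ILW} minimises $\sum_ir_i$ over the squeezing parameters of all pure covariance matrices below $\gamma$. By Williamson's theorem, the formula for $C$ in Proposition \ref{prop:gaussian} is the same minimisation for $\sum_i\sinh^2r_i$. It thus has the form of the modified measures proposed in the discussion of \cite{ILW}. Theorem \ref{thm:cost} extends this cost to all states and all measurements, and it gives the monotone of \cite{Yadin,Kwon} an exact operational meaning. The general results of \cite{FLTP} bound rates from above, whereas the two sides of (\ref{eq:rates}) match as $r\to0$.

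\subsection{Open questions}

\begin{enumerate}
\item Theorem \ref{thm:distill} determines the best quality, and our protocols make no attempt to save copies. What is the optimal yield for a given variance above $V(\rho)$?
\item Theorem \ref{thm:cost} is exact in the limit of weak squeezing. What is $R_r(\sigma)$ for finite $r$?
\item Does photon counting alone produce some squeezing from every state with $\kappa(\rho)>0$? By Proposition \ref{prop:counting} it would then always attain (\ref{eq:main}).
\item What replaces (\ref{eq:main}) for non-Gaussian states if only Gaussian measurements are allowed?
\end{enumerate}

\end{document}
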